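\documentclass{article}
\usepackage{amsmath,amssymb,times}

\title{Directed cuts in acyclic digraphs --- fractional covering and semidefinite programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\MD{\mathop{\rm MAXDICUT}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}{\hfill$\Box$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
We prove that every simple acyclic digraph with $m$ arcs has a directed cut of size
$m/4+\Omega(m^{5/7}/\log^3 m)$, and we construct such digraphs in which every directed cut has size
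at most $m/4+O(m^{5/7})$. This determines the exponent in a problem of Alon, Bollob\'as, Gy\'arf\'as,
Lehel, and Scott [Maximum directed cuts in acyclic digraphs, J. Graph Theory 55 (2007), 1--13],
who placed it between $3/5$ and $4/5$.

We also show that the exponent is $3/5$ when parallel arcs are allowed, and that the transitive
tournament on $n$ vertices has fractional dicut-covering number $4-\Theta(n^{-2/3})$.
The constructions are analysed by the eigenvalue bound for maximum cut. The lower bound uses
semidefinite programming and an inequality for vectors whose scalar products are $0$ or~$1$.
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and acyclic, and their vertices are numbered so that every arc
goes from a smaller number to a larger one. A digraph is \emph{simple} if it has no parallel arcs.
The letter $m$ stands for the number of arcs. For $U\subseteq V(D)$, the arcs with tail in~$U$ and head
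outside~$U$ form a \emph{dicut} (arcs entering~$U$ may exist, but do not count).
We write $\MD(D)$ for the largest size of a dicut. A random set~$U$ shows that the \emph{surplus}
$$
  S(D)=4\MD(D)-m
$$
is nonnegative. We let $s(m)$ be the least surplus of a simple acyclic digraph with $m$ arcs,
and $s^*(m)$ the least surplus when parallel arcs are allowed.

Without acyclicity the surplus can be of order $\sqrt m$, as it is in regular tournaments.
Alon, Bollob\'as, Gy\'arf\'as, Lehel, and Scott~\cite{ABGLS} found that acyclic digraphs behave
differently. They proved
$$
  \Omega(m^{3/5})\le s(m)\le O(m^{4/5})
$$
and left the correct exponent as an open problem. Ai, Gerke, Gutin, Yeo, and Zhou~\cite{AGGYZ}
returned to the problem for weighted digraphs and showed that
$\Omega(m^{3/5})\le s^*(m)\le O(m^{3/4})$. We know of no improvement of these bounds.
We determine both exponents, and they turn out to differ.

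\begin{theorem}\label{t:simple}
There are constants $c,C>0$ such that for every $m\ge2$
$$
  \frac{c\,m^{5/7}}{(\log m)^{18/7}}\le s(m)\le C\,m^{5/7}\,.
$$
\end{theorem}

\begin{theorem}\label{t:multi}
$\Omega(m^{3/5})\le s^*(m)\le m^{3/5}\,2^{O(\sqrt{\log m})}$.
\end{theorem}

The covering parameter defined below comes from \v S\'amal's work on fractional covering by cuts~\cite{Samal}.
His covering parameter is monotone under homomorphisms, he evaluates it on a special family of graphs
by the least eigenvalue, and he ties it to a vector parameter by Gaussian rounding. We use the same
monotonicity for dicuts, and the other two steps have analogs here. Let
$$
  \vec x(D)=\inf\Bigl\{\frac tk \Bigm| \hbox{some $t$ dicuts cover every arc of $D$ at least $k$ times}\Bigr\}
$$
be the \emph{fractional dicut-covering number} of~$D$ (dicuts may be repeated), and let $T_n$ be the
transitive tournament on $n$ vertices.

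\begin{observation}\label{o:cover}
The number $\vec x(T_n)$ is the maximum of $4/(1+S(D)/m)$ over all digraphs $D$ with $m\ge1$ that have a
homomorphism to~$T_n$. The maximum is attained by a digraph on $n$ vertices.
\end{observation}

\begin{proof}
The quantity in question is $m/\MD(D)$. Preimages of dicuts under a homomorphism are dicuts. So $t$ dicuts
covering $T_n$ at least $k$ times give such a cover of~$D$, and then $km\le t\MD(D)$.
Conversely, $\vec x(T_n)$ is the value of a linear program. Its dual asks for the largest total of nonnegative
arc weights under which every dicut has weight at most~$1$. Scale a rational optimal solution to integers
and read the weights as multiplicities.
\end{proof}

For undirected cuts, the covering number of $K_n$ is $2-1/\lceil n/2\rceil$, see~\cite{Samal}.
In the directed case the convergence is slower.

\begin{theorem}\label{t:cover}
$\vec x(T_n)=4-\Theta(n^{-2/3})$.
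\end{theorem}

The lower bounds on the surplus needed for Theorems~\ref{t:multi} and~\ref{t:cover} are essentially those
of~\cite{ABGLS,AGGYZ}; we include a short proof in Section~\ref{sec:basic}. The new results are the
constructions in Sections~\ref{sec:line} and~\ref{sec:multi} and the lower bound in Section~\ref{sec:SDP}.

\section{Basic properties}\label{sec:basic}

In this section we write the surplus as the maximum of a quadratic polynomial and draw the first consequences.

Let $d(v)$ be the total degree of~$v$, and let $b(v)$ be its \emph{imbalance}, that is, outdegree minus indegree.
Let $A$ be the adjacency matrix of the underlying multigraph. If $\xi$ equals $1$ on~$U$ and $-1$ elsewhere,
then an arc $uv$ contributes $(1+\xi_u)(1-\xi_v)/4$ to the dicut of~$U$. Hence
\begin{equation}\label{eq:S}
  S(D)=\max_{\xi}\bigl(b^T\xi-\tfrac12\,\xi^TA\xi\bigr)\,.
\end{equation}
The polynomial is multilinear, so the maximum is the same over $\{\pm1\}^V$ and over $[-1,1]^V$.
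Note also that $S$ is additive over disjoint unions.

Our upper bounds come from the next lemma. It is the eigenvalue bound for cuts in a union of cliques,
with a linear term added.

\begin{lemma}\label{l:cliques}
Suppose that the edges of the underlying multigraph of $D$ are partitioned into cliques, whose vertex sets form a
family~$\cal F$ (with repetitions allowed). Then for any reals $\beta_Q$, $Q\in\cal F$,
$$
  S(D)\le \frac12\sum_{Q\in\cal F}\bigl(|Q|+\beta_Q^2\bigr)+\sum_v\Bigl|b(v)-\sum_{Q\ni v}\beta_Q\Bigr|\,.
$$
\end{lemma}

\begin{proof}
For $\xi\in\{\pm1\}^V$ put $\xi(Q)=\sum_{v\in Q}\xi_v$. Then $\xi^TA\xi=\sum_Q(\xi(Q)^2-|Q|)$, and
$b^T\xi$ exceeds $\sum_Q\beta_Q\xi(Q)$ by at most the last sum in the statement.
Now use $\beta y-y^2/2\le\beta^2/2$ in~\eqref{eq:S}.
\end{proof}

For lower bounds we cut a digraph of small surplus into many pieces that are nearly Eulerian.

\begin{lemma}\label{l:windows}
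Let $m\ge1$, $S=S(D)$ and $R=\sqrt{Sm}$. Then $S\ge1$. If moreover $S\le 10^{-6}m$, then there are at least
$m/(1000R)$ disjoint intervals of vertices, each inducing a digraph with between $400R$ and $401R$ arcs
in which the absolute values of the imbalances sum to at most~$4R$.
\end{lemma}

\begin{proof}
We may ignore isolated vertices. Put $\xi_v=b(v)/d(v)$ in~\eqref{eq:S}. As $\xi^TA\xi\le\sum_v d(v)\xi_v^2$, we get
$\sum_v b(v)^2/d(v)\le2S$. A source and a sink show that $S\ge1$, and Cauchy--Schwarz gives $\sum_v|b(v)|\le2R$.
The number of arcs leaving an initial segment of the vertices is the sum of $b$ over that segment.
Since $\sum_v b(v)=0$, this number is at most~$R$. In particular, all indegrees are at most~$R$.

Scan the vertices in order, and close the current interval as soon as it spans at least $400R$ arcs.
It then spans at most $401R$ arcs. At most $R$ arcs enter it and at most $R$ leave it, so the imbalances in the
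induced digraph have absolute sum at most $4R$. If $p$ intervals get closed, then counting arcs by their tails gives
$m\le402Rp+400R$. Our assumption says $m\ge1000R$, and so $p\ge m/(1000R)$.
\end{proof}

\begin{corollary}[cf.~\cite{ABGLS,AGGYZ}]\label{c:easy}
An acyclic digraph $D$ with $n$ vertices and $m$ arcs satisfies $S(D)=\Omega(m^{3/5})$ and $S(D)=\Omega(mn^{-2/3})$.
\end{corollary}

\begin{proof}
We may assume $S\le10^{-6}m$. Let $I_1,\dots,I_p$ be the intervals from Lemma~\ref{l:windows}, and suppose $I_i$ induces
a multigraph with $m_i$ edges and chromatic number~$\chi_i$. Color it properly from a palette of even size
$k\le\chi_i+1$, and let $\xi$ be $1$ on a random half of the colors and $-1$ on the rest. Then $\Exp\xi_v=0$, and
$\Exp\xi_u\xi_v=-1/(k-1)$ for each edge $uv$ within~$I_i$. Do this independently for all~$i$ and put $\xi=0$ outside
the intervals. By~\eqref{eq:S} we get $S\ge\sum_i m_i/\chi_i$.

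From $\binom{\chi_i}2\le m_i$ we have $\chi_i\le2\sqrt{m_i}$, so $S=\Omega(m/\sqrt R)$.
From $\chi_i\le|I_i|$ we have $S\ge400Rp^2/n=\Omega(m^2/(Rn))$. It remains to substitute $R=\sqrt{Sm}$.
\end{proof}

\section{Covering transitive tournaments}\label{sec:line}

In this section we build one family of digraphs that serves for both Theorem~\ref{t:simple} and Theorem~\ref{t:cover}.
Its members are oriented line graphs, so their least eigenvalue is at least~$-2$. We start from a power of a path
whose width shrinks slowly towards both ends.

Let $q$ be a large integer and $N=q^3$. The graph $H_q$ has vertices $1,\dots,N-1$, and $i<j$ are adjacent if
$$
  q(j-i)\le\min\{i,N-j\}\,.
$$
The vertices of the digraph $L_q$ are the edges of~$H_q$. Two of them are joined if they share an end, and the arc
points to the one with the larger sum of ends. Clearly $L_q$ is simple, and $ij\mapsto i+j$ is a homomorphism
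from $L_q$ to $T_{2N}$. In particular, $L_q$ is acyclic.

\begin{lemma}\label{l:line}
The digraph $L_q$ has $\Theta(q^7)$ arcs, and $S(L_q)\le q^5$.
\end{lemma}

\begin{proof}
The neighbors of $i$ in $H_q$ are the integers other than $i$ in $[i-l_i,\,i+r_i]$, where
$$
  l_i=\Bigl\lfloor\min\Bigl\{\frac i{q+1},\frac{N-i}q\Bigr\}\Bigr\rfloor,\qquad
  r_i=\Bigl\lfloor\min\Bigl\{\frac iq,\frac{N-i}{q+1}\Bigr\}\Bigr\rfloor\,.
$$
The degree $l_i+r_i$ is at most $q^2$, and it is $\Omega(q^2)$ for $N/4\le i\le3N/4$. Thus $L_q$ has
$\sum_i\binom{l_i+r_i}2=\Theta(q^7)$ arcs. Put $\beta_i=r_i-l_i$. The two minima above differ by at most
$N/(q(q+1))<q$, so $|\beta_i|\le q$.

Consider a vertex $ij$ of $L_q$ with $i<j$. Among the edges of $H_q$ at~$i$, it precedes $r_i-(j-i)$ and follows
$l_i+(j-i)-1$. Among the edges at~$j$, it precedes $r_j+(j-i)-1$ and follows $l_j-(j-i)$. Therefore
$$
  b(ij)=\beta_i+\beta_j\,.
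$$
Apply Lemma~\ref{l:cliques} to the cliques formed by the edges at each vertex~$i$, with the numbers~$\beta_i$.
The last sum there vanishes, and we obtain $S(L_q)\le\frac12N(q^2+q^2)=q^5$.
\end{proof}

\begin{proof}(of Theorem~\ref{t:cover})
Observation~\ref{o:cover} and Corollary~\ref{c:easy} give $\vec x(T_n)\le4-\Omega(n^{-2/3})$.
For $q=\lfloor(n/2)^{1/3}\rfloor$ the digraph $L_q$ maps to~$T_n$, so Observation~\ref{o:cover} and Lemma~\ref{l:line}
give $\vec x(T_n)\ge4-O(q^{-2})$.
\end{proof}

\begin{corollary}\label{c:upper}
$s(m)=O(m^{5/7})$.
\end{corollary}

\begin{proof}
For large $m$, take the largest $q$ such that $L_q$ has at most $m$ arcs, and use as many disjoint copies of $L_q$ as fit.
There are $O(1)$ copies, and $m'<m/2$ arcs remain. Hence $s(m)\le O(m^{5/7})+s(m')$. We iterate this, and use
$s(m)\le3m$ once $m$ is bounded.
\end{proof}

\section{Parallel arcs}\label{sec:multi}

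In $L_q$ two cliques share at most one vertex. With parallel arcs they may share more, and this allows us to cancel
the imbalances one digit at a time.

\begin{lemma}\label{l:multi}
For every large $t$ there is an acyclic digraph with $2^{5t^2/2+O(t)}$ arcs and surplus at most $2^{3t^2/2+O(t)}$.
\end{lemma}

\begin{proof}
Put $r=2^t$, $k=r^t$ and $N=k\lceil\sqrt k\,\rceil$. For $0\le j\le t$, a \emph{$j$-block} is a class of integers $u$ with
the same value of $\lfloor u/r^j\rfloor$. For $j<t$ write this value as $ry+a$ with $0\le a<r$; a \emph{$j$-chain} is a class of
integers with the same value of $y+a$. So a $j$-chain consists of one $j$-block from each of $r$ consecutive $(j+1)$-blocks,
and $a$ decreases along it. Its diameter is less than $r^{j+2}$.

Let $\cal F$ contain each block once and each $j$-chain $2^{t-j}-1$ times. Then $\cal F$ is a union of $M=2^{t+1}-1$
partitions of~$\Z$. Each of its members has at most $k$ elements and consists of at most $r$ intervals.

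\paragraph{Claim 1.} For every $u\in\Z$ we have $\sum_{Q\ni u}\sum_{z\in Q}\sgn(z-u)=0$.

Let $\sigma_j$ and $\sigma_j'$ be the inner sums for the $j$-block and the $j$-chain containing~$u$. With $a$ as above,
$$
  \sigma_{j+1}=\sigma_j+(r-1-2a)r^j,\qquad \sigma_j'=\sigma_j-(r-1-2a)r^j\,.
$$
So the whole sum is $\sum_{j\le t}\sigma_j+\sum_{j<t}(2^{t-j}-1)(2\sigma_j-\sigma_{j+1})$. The coefficients of
$\sigma_1,\dots,\sigma_t$ vanish and $\sigma_0=0$, which proves the claim.

\medskip
To get a finite digraph we thin out the integers. Let $\rho(u)=\max\{0,\min\{u,N-u\}\}/N$, and let $V$ be the set of those $u$
at which $\lfloor\sum_{z\le u}\rho(z)\rfloor$ increases. Then $V\subseteq[0,N)$, and $|V\cap I|$ differs from $\sum_{z\in I}\rho(z)$
by less than~$1$ for every interval~$I$. Let $D$ be the arc-disjoint union of the increasing transitive tournaments on the sets
$Q\cap V$, $Q\in\cal F$. It has at most $MNk$ arcs, and the $t$-blocks within $[N/4,3N/4]$ supply $\Omega(Nk)$ of them.
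So the number of arcs is as stated. Put
$$
  e_Q(u)=\sum_{z\in Q}\sgn(z-u)\bigl(\rho(z)-\rho(u)\bigr),\qquad e(u)=\sum_{Q\ni u}e_Q(u)\,.
$$
The set $Q\setminus\{u\}$ consists of at most $r+1$ intervals, each on one side of~$u$. Hence Claim~1 gives
$|b(u)-e(u)|\le M(r+1)$ for all $u\in V$.

\paragraph{Claim 2.} We have $|e(u)|\le Mkr^{t+1}/N$ for all~$u$. If $u,u'$ lie in one $j$-block, then
$|e(u)-e(u')|\le2Mkr^{j+1}/N$.

For $u\in Q$ the number $|e_Q(u)|$ is at most $k/N$ times the diameter of~$Q$, which gives the first bound.
For the second we treat the $M$ partitions separately. A partition into $i$-blocks or $i$-chains with $i<j$ has classes of diameter
less than $r^{j+1}$, so it contributes at most $2kr^{j+1}/N$. If $i\ge j$, then $u$ and $u'$ lie in the same class~$Q$. Each term of
$e_Q(u)$ changes by at most $1/N$ when $u$ changes by~$1$, so the contribution is at most $kr^j/N$. This proves the claim.

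\medskip
For a $t$-block $Q\subseteq[0,N)$ let $\beta_Q=e(\min Q)$. For a $j$-block $Q\subseteq[0,N)$ with $j<t$ let
$\beta_Q=e(\min Q)-e(\min Q')$, where $Q'$ is the $(j+1)$-block containing~$Q$. For all other members of $\cal F$ let $\beta_Q=0$.
For $u\in V$ the sum $\sum_{Q\ni u}\beta_Q$ telescopes to $e(u)$. By Claim~2,
$$
  \sum_Q\beta_Q^2\le\sum_{j=0}^t\frac N{r^j}\Bigl(\frac{2Mkr^{j+2}}N\Bigr)^2\le\frac{8M^2r^4k^3}N\le8M^2r^4N\,.
$$
Lemma~\ref{l:cliques} now gives $S(D)\le\frac12MN+4M^2r^4N+M(r+1)N=2^{3t^2/2+O(t)}$.
\end{proof}

\begin{proof}(of Theorem~\ref{t:multi})
The lower bound is in Corollary~\ref{c:easy}. For the upper bound we argue as in Corollary~\ref{c:upper}, using the largest
$t$ for which the digraph from Lemma~\ref{l:multi} has at most $m$ arcs. This time $2^{O(t)}$ copies fit, and $t=O(\sqrt{\log m})$.
\end{proof}

\section{Semidefinite relaxation}\label{sec:SDP}

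In this section we prove the lower bound in Theorem~\ref{t:simple}. All digraphs are now simple.
A \emph{representation} of a simple graph or digraph assigns a Euclidean vector $p_v$ to each vertex, so that for $u\ne v$
\begin{itemize}
  \item $\ip{p_u}{p_v}=1$ if $u$ and $v$ are adjacent, and
  \item $\ip{p_u}{p_v}=0$ otherwise.
\end{itemize}
We let $\tau(D)$ be the minimum of $\sum_v\|p_v\|^2$ over all representations of~$D$.

We first show that a digraph with no large dicut has a representation by short vectors. This plays the role of the
comparison of cut covers with vector colorings in~\cite{Samal}, which uses the rounding of Goemans and Williamson~\cite{GW}.
We need the truncated version of that rounding, as in Charikar and Wirth~\cite{CW}.

\begin{lemma}\label{l:round}
If $D$ has $m\ge1$ arcs, then $\tau(D)\le11\,S(D)\ln(2m)$.
\end{lemma}

\begin{proof}
The number $\tau(D)$ is the least trace of a diagonal matrix $\Lambda$ such that $A+\Lambda$ is positive semidefinite.
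By semidefinite duality (both programs are strictly feasible), $\tau(D)=-\tr(AX)$ for some positive semidefinite $X$ with unit
diagonal. Let $g$ be a centered Gaussian vector with covariance~$X$. Put $K^2=4\ln(2m)$, and let $g_v'$ be the point of $[-K,K]$
nearest to~$g_v$. Then $\Exp(g_v-g_v')^2\le e^{-K^2/2}=(2m)^{-2}$, so $|\Exp g_u'g_v'-X_{uv}|\le1/m$ by Cauchy--Schwarz.
We use $\xi=g'/K$ in~\eqref{eq:S} and take expectations. As $\Exp\xi=0$, we get $2K^2S(D)\ge\tau(D)-2$.
The lemma follows because $S(D)\ge1$.
\end{proof}

The next lemma says that if the vectors are short, then a linear function of them cannot vary much along the edges.
It exploits the fact that the entrywise square of the Gram matrix agrees with the matrix itself off the diagonal.
This idea underlies the bounds for equiangular lines by Balla~\cite{Balla}, whose projection argument our Claim~2 follows, and
the work of Jin, Milojevi\'c, Tomon, and Zhang~\cite{JMTZ} on graphs with small least eigenvalue. For related spectral bounds on
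cuts see~\cite{RST,JTY,Yip}. We combine it with a tensor of order three. Below $\|\cdot\|_F$ is the Frobenius norm.

\begin{lemma}\label{l:key}
Let $(p_v)$ be a representation of a simple graph $H$, with Gram matrix~$G$ and with $\|p_v\|^2\le\lambda$ for all~$v$.
Let $h$ be any vector and put $f(v)=\ip h{p_v}$. Then
$$
  \sum_{uv\in E(H)}\bigl(f(u)-f(v)\bigr)^2\le2\lambda^{3/2}\,\|h\|\,\|f\|_2\,\|G\|_F\,.
$$
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal eigenbasis of $G$, with eigenvalues $\mu_i\ge0$. Entries of a matrix in this basis are marked by a hat.
Let $F$ be the diagonal matrix with entries $f(v)$, and define an antisymmetric matrix $B$ by
$$
  \hat B_{ij}=\hat F_{ij}\,\frac{\mu_j-\mu_i}{\mu_i+\mu_j}\,,
$$
with $\hat B_{ij}=0$ if $\mu_i=\mu_j=0$. Then $BG+GB=FG-GF$. Put $w_u=\sum_vB_{uv}p_v$, $Z=BG$ and $Y=BGB^T$, so that
$Z_{uv}=\ip{w_u}{p_v}$ and $Y_{uv}=\ip{w_u}{w_v}$. Since $Z-Z^T=BG+GB$, we have
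\begin{equation}\label{eq:Z}
  Z_{uv}-Z_{vu}=\bigl(f(u)-f(v)\bigr)G_{uv}\,.
\end{equation}
Further,
\begin{equation}\label{eq:Y}
  \tr Y=\sum_{i,j}\hat B_{ij}^2\mu_i\le\sum_{i,j}\hat F_{ij}^2\mu_i=\tr(FGF)\le\lambda\|f\|_2^2\,.
\end{equation}
Put $J=\sum_{i,j}\hat B_{ij}^2\mu_i\mu_j$, and note that $\tr(GY)=J$ and $\tr(Z^2)=-J$.

\paragraph{Claim 1.} $J\le3\lambda^2\tr Y$.

The squared norm of the tensor
$\sum_v(w_v\otimes p_v\otimes p_v+p_v\otimes w_v\otimes p_v+p_v\otimes p_v\otimes w_v)$ is nonnegative.
Expanding it and dividing by~$3$ gives
$$
  0\le\sum_{u,v}G_{uv}^2Y_{uv}+2\sum_{u,v}G_{uv}Z_{uv}Z_{vu}\,.
$$
As $G_{uv}^2=G_{uv}$ for $u\ne v$, the first sum is at most $\tr(GY)+\lambda^2\tr Y$.
We compare the second sum with $\tr(Z^2)=\sum_{u,v}Z_{uv}Z_{vu}$. Adjacent pairs contribute equally to both.
A pair of distinct nonadjacent vertices contributes $0$ to the former and, by~\eqref{eq:Z}, $Z_{uv}^2\ge0$ to the latter.
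On the diagonal we have $G_{vv}Z_{vv}^2\le\lambda\|p_v\|^2\|w_v\|^2\le\lambda^2Y_{vv}$.
So the second sum is at most $\tr(Z^2)+\lambda^2\tr Y$. Altogether $0\le J-2J+3\lambda^2\tr Y$, as claimed.

\paragraph{Claim 2.} If $\mu_i>0$, then $(y^TFe_i)^2\le\|h\|^2\mu_i^{-1}\,y^T(G+\lambda^2I)y$ for every~$y$.

Let $h_i=\mu_i^{-1}\sum_ve_i(v)p_v$. Then $\ip{h_i}{p_v}=e_i(v)$ and $\|h_i\|^2=\mu_i^{-1}$. Thus
$$
  y^TFe_i=\Bigl\langle h\otimes h_i,\ \sum_vy_v\,p_v\otimes p_v\Bigr\rangle\,.
$$
The second tensor has squared norm $\sum_{u,v}y_uy_vG_{uv}^2\le y^T(G+\lambda^2I)y$, and the claim follows from Cauchy--Schwarz.

\medskip
Let $\cal E$ be the left-hand side of the lemma, and put $y_i=\sum_{j:\,\mu_j<\mu_i}\hat F_{ij}(\mu_i-\mu_j)^2e_j$. Then
$$
  {\cal E}=\tfrac12\|FG-GF\|_F^2=\sum_{i,j:\,\mu_j<\mu_i}\hat F_{ij}^2(\mu_i-\mu_j)^2=\sum_{i:\,\mu_i>0}y_i^TFe_i\,.
$$
For $\mu_j<\mu_i$, the coefficient of $e_j$ in $y_i$ has absolute value
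$|\hat B_{ij}|(\mu_i^2-\mu_j^2)\le|\hat B_{ij}|\mu_i^2$. Claim~2 and Cauchy--Schwarz therefore give
$$
  {\cal E}\le\|h\|\sum_i\mu_i\Bigl(\sum_j\hat B_{ij}^2\mu_i(\mu_j+\lambda^2)\Bigr)^{1/2}
  \le\|h\|\,\|G\|_F\,\bigl(J+\lambda^2\tr Y\bigr)^{1/2}\,.
$$
By Claim~1 and~\eqref{eq:Y}, the last factor is at most $2\lambda^{3/2}\|f\|_2$.
\end{proof}

Now we use the orientation to find a function that does vary along the edges. In a nearly Eulerian acyclic digraph,
a typical vertex $v$ is close to the median of its own neighbors. For a typical edge $uv$, however, it is far from the median
of the neighbors of~$u$.

\begin{lemma}\label{l:local}
If a simple acyclic digraph $D$ with $m\ge2$ arcs satisfies $\sum_v|b(v)|\le m/100$, then $\tau(D)=\Omega(m^{2/3}/\log^2m)$.
\end{lemma}

\begin{proof}
Delete isolated vertices and put $\ell=\lceil\log_2(2m)\rceil$, so that we may take $V(D)\subseteq[0,2^\ell)$.
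Fix an optimal representation and write $\tau=\tau(D)$. As $\tau\ge2$, we may assume that $m$ is large and that
$\tau\le m^{2/3}\le m/1000$. For coefficients $\xi_z\in[-1,1]$ we then have
\begin{equation}\label{eq:norm}
  \Bigl\|\sum_z\xi_zp_z\Bigr\|^2\le2m+\tau\le3m\,.
\end{equation}

Call a vertex $v$ \emph{good} if $|b(v)|\le d(v)/20$ and $\|p_v\|^2\le10\tau d(v)/m$. The degrees of the other vertices sum to at most
$m/5+m/10$. A good vertex satisfies
\begin{equation}\label{eq:good}
  \|p_v\|^2\le d(v)/100\qquad\hbox{and}\qquad d(v)\le30\tau\,.
\end{equation}
For the second bound, note that $d(v)=\ip{p_v}{\sum_{z\sim v}p_z}$, so $d(v)^2\le3m\|p_v\|^2$ by~\eqref{eq:norm}.

Write each edge of the underlying graph as $uv$ with $d(u)\ge d(v)$, and put $\sigma(u,v)=\sum_{z\sim u}\sgn(z-v)$.
Call the edge \emph{good} if both its ends are good and $|\sigma(u,v)|\ge d(u)/10$.
If both ends are good, then $1\le\|p_u\|\|p_v\|\le d(u)/100$. As $v$ runs through all neighbors of such a vertex~$u$, the number
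$\sigma(u,v)$ takes each of the values $d(u)-1,d(u)-3,\dots,1-d(u)$ once. At most $d(u)/10+1\le0.11\,d(u)$ of these have absolute
value below $d(u)/10$. Hence at least $m-0.3m-0.22m\ge m/3$ edges are good. By pigeonhole, there are a number $d$ and a set $E'$ of
at least $m/(3\ell)$ good edges $uv$, all with $d/2<d(u)\le d$.

Let $h_v=\sum_z\sgn(z-v)p_z$. Then $\ip{h_v}{p_v}=b(v)$ and $\ip{h_v}{p_u}=\sigma(u,v)\pm\|p_u\|^2$. So for $uv\in E'$
$$
  |\ip{h_v}{p_u-p_v}|\ge d(u)\Bigl(\frac1{10}-\frac1{100}-\frac1{20}\Bigr)\ge\frac d{50}\,.
$$
We want a single vector in place of all the~$h_v$. For $0\le j<\ell$ let ${\cal I}_j$ be the partition of $[0,2^\ell)$ into
intervals of length~$2^j$, and put $p(I)=\sum_{z\in I\cap V(D)}p_z$. The set $[0,2^\ell)\setminus\{v\}$ is a disjoint union of one
interval from each~${\cal I}_j$, so $h_v$ is a signed sum of the corresponding vectors $p(I)$. By Cauchy--Schwarz,
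$$
  \sum_{j<\ell}\ \sum_{I\in{\cal I}_j}\ip{p(I)}{p_u-p_v}^2\ge\frac{d^2}{2500\,\ell}\qquad\hbox{for }uv\in E'\,.
$$
Choose $j$ uniformly at random and let $h=\sum_{I\in{\cal I}_j}\pm p(I)$, with independent random signs.
Taking expectations, we see that some outcome satisfies
\begin{equation}\label{eq:vary}
  \sum_{uv\in E'}\ip h{p_u-p_v}^2\ge\frac{md^2}{7500\,\ell^3}\,.
\end{equation}

We apply Lemma~\ref{l:key} to this $h$ and to the graph $H$ induced by the good vertices of degree at most~$d$.
This graph contains~$E'$, and we may take $\lambda=10\tau d/m$. By~\eqref{eq:norm} we have $\|h\|^2\le3m$.
Next, $|f(v)|\le d(v)+\|p_v\|^2\le2d(v)$ on~$H$, so $\|f\|_2^2\le8md$. Finally, $d\le60\tau$ by~\eqref{eq:good}, and hence
$$
  \|G\|_F^2\le2m+\lambda\tau\le2m+600\tau^3/m\le602m\,.
$$
Together with~\eqref{eq:vary}, this gives
$$
  \frac{md^2}{7500\,\ell^3}\le2\Bigl(\frac{10\tau d}m\Bigr)^{3/2}\sqrt{3m\cdot8md\cdot602m}=O(\tau^{3/2}d^2)\,.
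$$
Therefore $\tau=\Omega(m^{2/3}/\ell^2)$.
\end{proof}

\begin{proof}(of Theorem~\ref{t:simple})
The upper bound is Corollary~\ref{c:upper}. For the lower bound let $D$ be a simple acyclic digraph with $m$ arcs, and put $S=S(D)$ and
$R=\sqrt{Sm}$. We may assume $S\le10^{-6}m$. Each interval provided by Lemma~\ref{l:windows} induces a digraph that satisfies the
hypothesis of Lemma~\ref{l:local}. The intervals are disjoint, and a representation of $D$ restricts to each of them. Thus
$$
  \tau(D)\ge\frac m{1000R}\cdot\Omega\Bigl(\frac{R^{2/3}}{\log^2m}\Bigr)=\Omega\Bigl(\frac{m^{5/6}}{S^{1/6}\log^2m}\Bigr)\,.
$$
Lemma~\ref{l:round} now yields $S^{7/6}=\Omega(m^{5/6}/\log^3m)$, which is the required bound.
\end{proof}

\section{Concluding Remarks}

\paragraph{The logarithmic factor}
Theorem~\ref{t:simple} gives the exponent of $s(m)$, but not its exact order. Logarithms are lost in the rounding of
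Lemma~\ref{l:round} and in the choices of $d$ and $h$ in Lemma~\ref{l:local}. We do not know whether any loss is necessary.

\begin{question}
Is $s(m)=\Theta(m^{5/7})$?
\end{question}

\paragraph{Bounded multiplicity}
Lemma~\ref{l:key} depends on the scalar products being $0$ or~$1$. The digraphs in Section~\ref{sec:multi} have arcs of
multiplicity only $2^{O(\sqrt{\log m})}$, and this already brings the exponent down to $3/5$.

\begin{question}
What is the exponent when every arc has multiplicity at most a fixed $k\ge2$? Is $s^*(m)=\Theta(m^{3/5})$?
\end{question}

\paragraph{Transitive tournaments}
We made no attempt to optimize the shape of the graphs~$H_q$. A better one might lead to the constant in Theorem~\ref{t:cover}.

\begin{question}
Does $n^{2/3}\bigl(4-\vec x(T_n)\bigr)$ converge, and if so, to what limit?
\end{question}

\end{document}
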